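\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\newcommand{\df}{\operatorname{def}}

\begin{document}
\title{Every connected graph of maximum degree $\Delta\ge 8$ except $K_{\Delta+1}$ is $\Delta$-edge-colorable after deleting at most $\frac{1}{\Delta+3}$ of its edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The resistance $r(G)$ of a graph $G$ with maximum degree $\Delta$ is the least number of edges whose deletion leaves a $\Delta$-edge-colorable graph. Vizing's theorem gives $r(G)\le |E(G)|/(\Delta+1)$, with equality for complete graphs of odd order. Kami\'nski and Kowalik asked whether this bound can be improved for all other connected graphs, and they showed that it can when $\Delta\le 7$.

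In this paper, we answer their question for every $\Delta\ge 8$ by proving that $r(G)\le |E(G)|/(\Delta+3)$ for every connected graph $G\ne K_{\Delta+1}$. The bound is sharp for every even $\Delta$. For odd $\Delta$, the denominator cannot be increased by more than $2/(\Delta-1)$.

\vspace{3mm}\noindent\emph{Keywords}: edge-colorings; Vizing's theorem; resistance; maximum edge-colorable subgraph
\end{abstract}

\section{Introduction}

A graph is $k$-edge-colorable if its edge set is a union of $k$ matchings. All graphs in this paper are finite and simple. The \emph{resistance} $r(G)$ of a graph $G$ with maximum degree $\Delta$ is the least number of edges whose deletion leaves a $\Delta$-edge-colorable graph. Vizing~\cite{V} proved that $G$ is $(\Delta+1)$-edge-colorable. Deleting a smallest color class gives $r(G)\le |E(G)|/(\Delta+1)$, and equality holds for $K_{\Delta+1}$ when $\Delta$ is even.

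The first improvements concerned subcubic graphs. Albertson and Haas~\cite{AH} showed that $26/31$ of the edges of such a graph can be colored with three colors, and Rizzi~\cite{R} obtained the sharp fraction $6/7$. Further results for $\Delta=3$ are due to Steffen~\cite{S} and to Fouquet and Vanherpe~\cite{FV}. Kami\'nski and Kowalik~\cite{KK} raised the following question, which they stated separately for odd and even $\Delta$.

\begin{ques}[Kami\'nski and Kowalik~\cite{KK}]\label{question}
Given $\Delta\ge3$, is there a constant $c>\Delta/(\Delta+1)$ such that every connected graph $G\neq K_{\Delta+1}$ of maximum degree $\Delta$ has a $\Delta$-edge-colorable subgraph with at least $c|E(G)|$ edges?
\end{ques}

They obtained $c=5/6$, $23/27$, $19/22$, and $22/25$ for $\Delta=4,5,6$, and $7$, respectively. To our knowledge, the question has remained open for every $\Delta\ge 8$. Mkrtchyan and Steffen~\cite{MS1} gave lower bounds on the colorable fraction in terms of the girth. They also proved the following statement.

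\begin{thm}[Mkrtchyan and Steffen~\cite{MS1}]\label{matching}
Every graph $G$ of maximum degree $\Delta$ has a matching $F$ with $r(G)$ edges such that $G-F$ is $\Delta$-edge-colorable.
\end{thm}

In this paper, we answer Question~\ref{question} for all remaining values of $\Delta$, with $c=(\Delta+2)/(\Delta+3)$.

\begin{thm}\label{main}
Let $G\ne K_{\Delta+1}$ be a connected graph of maximum degree $\Delta\ge 8$. Then $r(G)\le |E(G)|/(\Delta+3)$.
\end{thm}

The theorem is sharp for even $\Delta$. Indeed, a $\Delta$-regular graph on $\Delta+3$ vertices has $\Delta(\Delta+3)/2$ edges, and $\Delta$ matchings cover at most $\Delta(\Delta+2)/2$ of them. For odd $\Delta$, take a graph on $\Delta+2$ vertices in which one vertex has degree $\Delta-1$ and the others have degree $\Delta$ (see~\cite{KK}). It has $(\Delta^2+2\Delta-1)/2$ edges and resistance at least $(\Delta-1)/2$, so the denominator cannot exceed $\Delta+3+2/(\Delta-1)$. Theorems~\ref{matching} and~\ref{main} give the following form of Vizing's theorem.

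\begin{cor}
Every connected graph $G\ne K_{\Delta+1}$ of maximum degree $\Delta\ge8$ has a proper $(\Delta+1)$-edge-coloring in which some color is used on at most $|E(G)|/(\Delta+3)$ edges.
\end{cor}

Our setup resembles the method that Liu, Zhang, and Zhang~\cite{LZZ} used for packing colorings of subcubic graphs. One takes disjoint independent sets with the largest union, imposes a second extremal condition on the uncovered elements, and determines the structure around these elements by moving them with local switches. We work with $\Delta$ matchings, adding one vertex at a time. Secondary extremal conditions also appear in~\cite{FV,KK}. Our recoloring arguments descend from the fans of Vizing and the paths and trees of Kierstead and Tashkinov (see~\cite{SSTF}). Mkrtchyan and Steffen~\cite{MS2} showed that the resistance is at most $\lfloor\Delta/2\rfloor$ times the number of vertices whose deletion leaves a class~1 graph. Lemma~\ref{count} is a local bound of this kind, and our main task is to describe when it is nearly tight. The only outside result used in the proof of Theorem~\ref{main} is Vizing's theorem, apart from standard facts on matchings.

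\section{Proof of Theorem~\ref{main}}

Fix $\Delta\ge8$. All graphs in this section have maximum degree at most $\Delta$, and \emph{colorable} means $\Delta$-edge-colorable. A vertex is \emph{heavy} if it has degree $\Delta$ and \emph{light} otherwise. Let $\df(v)=\Delta-d(v)$, and let $h(v)$ be the number of heavy neighbors of $v$.

We first consider a graph $G$ with a heavy vertex $x$ such that $G-x$ is colorable. Among all choices of disjoint matchings $I_1,\dots,I_\Delta$ of $G$ that cover $E(G-x)$, take one such that
\begin{equation}\label{c1}
|I_1|+\dots+|I_\Delta|\text{ is maximum}.
\end{equation}
We call such a choice an \emph{optimal coloring}. The uncovered edges are \emph{red}. They are all incident with $x$, and their other ends are the \emph{leaves}. Let $t$ be the number of red edges. From Lemma~\ref{even} on, we also require that, subject to Condition~\eqref{c1},
\begin{equation}\label{c2}
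\text{the number of light leaves is minimum}.
\end{equation}

A vertex \emph{misses} a color if none of its edges has that color, and it is \emph{full} if it misses no color. If $v$ misses exactly one of $\alpha,\beta$, then the \emph{$(\alpha,\beta)$-path at $v$} is the maximal path from $v$ colored with $\alpha$ and $\beta$. To \emph{switch} this path is to exchange the two colors on it.

Assume $t\ge1$. An \emph{$L$-coloring} is an optimal coloring with set of leaves $L$. A switch turns an $L$-coloring into an $L$-coloring, and the set of full vertices depends only on $L$. The \emph{kernel} $K=K(L)$ consists of $x$ and of every non-full vertex that, in every $L$-coloring, misses none of the colors missed by $x$. By Condition~\eqref{c1}, $L\subseteq K$.

In a given $L$-coloring, let $A$ be the set of $t$ colors missed by $x$, and let $M$ be the set of colors missed by vertices of $K$. A vertex outside $K$ is \emph{free} if it misses a color of $M$. Every non-full vertex outside $K$ is free in some $L$-coloring.

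\begin{lemma}\label{kernel}
Each color of $M$ is missed by exactly one vertex of $K$, called its \emph{owner}. If $\alpha,\beta\in M$ have different owners, then these owners are the ends of one $(\alpha,\beta)$-path.
\end{lemma}

\begin{proof}
Let $v\in K-x$ miss $\gamma$, and let $\alpha\in A$. The $(\alpha,\gamma)$-path at $v$ ends at $x$, since otherwise a switch makes both $v$ and $x$ miss $\alpha$. Thus $v$ is the only vertex of $K$ that misses $\gamma$. If the second statement failed, then a switch at one owner would contradict the first.
\end{proof}

Hence, for $\alpha,\beta\in M$, the $(\alpha,\beta)$-path at a vertex outside $K$ has no end in $K$. So with at most one switch we can make a free vertex miss any prescribed color of $M$, without changing the colors missed in $K$.

A \emph{chain} is a sequence $w_1,\dots,w_k$ of distinct non-full vertices outside $K$, with edges $e_i$ joining $w_i$ to $K$, such that the color of $e_1$ is in $M$ and the color of $e_{i+1}$ is missed by $w_i$. It is \emph{central} if every $e_i$ is incident with $x$.

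\begin{lemma}\label{chain}
Let $w_1,\dots,w_k$ be a chain. Suppose that $t\ge2$ or that the chain is central.

(a) The vertex $w_k$ is not free.

(b) If $w_k$ misses $\gamma$, and $\alpha\in M$ is not the color of $e_1$, then the $(\alpha,\gamma)$-path at $w_k$ ends at the owner of $\alpha$.
\end{lemma}

\begin{proof}
We use induction on $k$, for all $L$-colorings at once.

We first derive (b) from statement (a) for chains of length at most $k$. No $w_i$ is free, so no $e_i$ has color $\alpha$. If (b) fails, then the path has no end in $K$, and we switch it. Let $w_i$ be the first vertex of the chain that now misses $\alpha$. The earlier vertices miss the same colors as before, and each edge of the chain has kept its color or now has color $\alpha$. Let $e_j$ be the last of $e_1,\dots,e_i$ whose color is in $M$. Then $w_j,\dots,w_i$ is a chain ending at a free vertex, a contradiction.

To prove (a), suppose that $w_k$ is free. Let $v$ be the end of $e_1$ in $K$, and let $v$ miss $\alpha$. Make $w_k$ miss $\alpha$. The switched path avoids $v$, and $w_1,\dots,w_{k-1}$ are not free by induction, so the chain survives. If $k=1$, we recolor $e_1$ with $\alpha$. Then $v$ and the owner of the old color of $e_1$ both miss that color, contrary to Lemma~\ref{kernel}.

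Let $k\ge2$, and let $\gamma$ be the color of $e_k$. By induction, the $(\alpha,\gamma)$-path at $w_{k-1}$ ends at $v$, and no other $w_i$ with $i<k$ misses $\gamma$. So the $(\alpha,\gamma)$-path $P$ at $w_k$, which begins with $e_k$, avoids $v$. This is impossible for a central chain, so $t\ge2$ and $|M|\ge4$. Switch $P$. The chain $w_1,\dots,w_{k-1}$ is unaffected, and $e_k$ receives $\alpha$, so $w_k$ alone is now a chain. Both $w_{k-1}$ and $w_k$ miss $\gamma$. Take $\alpha'\in M$ different from the colors of $e_1$ and $e_k$. By (b), the $(\alpha',\gamma)$-paths at $w_{k-1}$ and at $w_k$ both end at the owner of $\alpha'$, a contradiction.
\end{proof}

We need one more recoloring. Let $t\ge2$, and let $e=vu$ have color $\delta$ in an $L$-coloring $\varphi$, where $v\in K-x$ and $u\notin K$ misses $\alpha_1\in A$. By Lemma~\ref{chain}, $\delta\notin M$. Let $v$ miss $\beta$. Switch the $(\alpha_1,\beta)$-path at $u$ unless $u$ already misses $\beta$, and then recolor $e$ with $\beta$. Denote the resulting $L$-coloring by $\varphi_e$. In $\varphi_e$, the edges at $x$ have their old colors, $\delta$ replaces $\beta$ in $M$, and $u$ is free because it misses $\delta$.

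We now count the heavy neighbors of $x$. Let $\chi(v)=1$ if $v\in N(x)$, and $\chi(v)=0$ otherwise.

\begin{lemma}\label{count}
In an $L$-coloring $\varphi$, let $R$ be a set of at most $\min\{2,t-1\}$ edges, each joining $K-x$ to a free vertex. Then
\[
2t+|R|+\sum_{v\in K\text{ light}}\bigl(\df(v)-\chi(v)\bigr)\le h(x).
\]
In particular, $2t\le h(x)$.
\end{lemma}

\begin{proof}
Fix $\alpha\in A$. We may assume that the free end of each edge of $R$ misses a color of $A-\alpha$. Indeed, make the first such vertex miss some $\alpha_1\in A-\alpha$. If there is a second one, it is still free, and unless it misses $\alpha_1$ we make it miss a third color of $A$.

Call the colors of the edges of $R$ \emph{reserved}. They are not in $M$. Let $X$ be the smallest set containing $K$ such that a non-full neighbor $w$ of $x$ belongs to $X$ whenever the color of $xw$ is reserved or is missed by a vertex of $X$.

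\begin{claim}\label{closure}
The edges of $R$ have distinct colors. If $w\in X\setminus K$ misses $\gamma$, then $\gamma$ is neither reserved nor in $M$, and the $(\alpha,\gamma)$-path at $w$ ends at $x$.
\end{claim}

\begin{proof}
There are distinct vertices $w_1,\dots,w_k=w$ of $X\setminus K$ such that the color of $xw_1$ is in $M$ or is reserved, and the color of $xw_{i+1}$ is missed by $w_i$. If the color of $xw_1$ is in $M$, then this is a central chain and Lemma~\ref{chain} applies. In this case $\gamma$ is not reserved, since otherwise we could append a free vertex to the chain.

Now let $e=vu\in R$ have color $\delta$, and consider $\varphi_e$, with $\alpha_1$ and $\beta$ as in its definition. Call a vertex \emph{forbidden} if, in $\varphi_e$, it is outside $K$ and is free or misses $\beta$. No chain of $\varphi_e$ contains a forbidden vertex, because a chain whose last vertex misses $\beta$ can be extended by the free vertex $u$. Every vertex outside $K$ that misses different sets of colors in $\varphi$ and $\varphi_e$ is forbidden. So is every vertex that is free in $\varphi$.

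If $R$ has a second edge, then this edge keeps its color $\delta'$ in $\varphi_e$ and has a forbidden end. Therefore $\delta'\ne\delta$, and no vertex of a chain of $\varphi_e$ misses $\delta'$.

Suppose that $xw_1$ has color $\delta$. By induction on $i$, the sequence $w_1,\dots,w_i$ is a chain of $\varphi_e$, and $w_i$ misses the same colors in both colorings. Hence $\gamma$ is neither reserved nor in the original set $M$. By Lemma~\ref{chain}(b), the $(\alpha,\gamma)$-path at $w$ ends at $x$ in $\varphi_e$. The two colorings have the same edges of colors $\alpha$ and $\gamma$, so this also holds in $\varphi$.
\end{proof}

By the claim and Lemma~\ref{kernel}, no color is missed by two vertices of $X$, and no reserved color is missed in $X$. The vertices of $X-x$ miss $t+\sum_{v\in X}\df(v)$ colors in total. Each of these colors, and each reserved color, appears on an edge from $x$ to a full vertex or to a light vertex of $X\setminus L$. If $\ell$ leaves are light, then $x$ has $h(x)-(t-\ell)$ full neighbors. Thus
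\[
t+\sum_{v\in X}\df(v)+|R|\le h(x)-t+\sum_{v\in X\text{ light}}\chi(v).
\]
Since $\df(v)\ge\chi(v)$ for every light vertex $v$, the lemma follows.
\end{proof}

The next lemma moves the red edges.

\begin{lemma}\label{pairs}
In every $L$-coloring, the leaves can be assigned distinct full neighbors of $x$, called their \emph{partners}, with the following property. Any set of leaves can be replaced by their partners in an optimal coloring, without changing the colors missed by $x$ or by any free vertex.
\end{lemma}

\begin{proof}
Take $X$ as in the previous proof, with $R=\emptyset$. Start at a leaf $w_0$. As long as $w_i$ is not full, choose a color that it misses and let $xw_{i+1}$ be the edge of that color. All non-full vertices reached lie in $X$, and no color is missed twice in $X$. Hence the $t$ sequences are disjoint and have no repetitions. Each ends at a full vertex, which is the partner of $w_0$. To replace $w_0$ by its partner, give each $xw_i$ the color of $xw_{i+1}$ and make the last edge red. No free vertex lies in $X$.
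\end{proof}

From now on Condition~\eqref{c2} holds. By Lemma~\ref{pairs}, all leaves are heavy. The leaves and their partners form $t$ disjoint \emph{pairs} of heavy neighbors of $x$, and every transversal of the pairs is the set of leaves of an optimal coloring. We now describe the two cases in which $2t\le h(x)$ is nearly tight.

\begin{lemma}\label{even}
Suppose that $h(x)=2t\ge4$. Let $z$ be a light vertex that can be reached from a heavy neighbor of $x$ by a path whose other vertices are light. Then $z\in K$, $z\in N(x)$, and $\df(z)=1$.
\end{lemma}

\begin{proof}
First let $z$ be adjacent to a heavy neighbor $y$ of $x$. If $z\notin K$, take an $L$-coloring in which $z$ misses a color of $A$. The pairs contain all heavy neighbors of $x$, so by Lemma~\ref{pairs} we can make $y$ a leaf while $z$ still misses a color of $A$. This contradicts Lemma~\ref{count} with $R=\{yz\}$. Hence $z\in K$.

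By Lemma~\ref{count} with $|R|=1$, every light neighbor of a vertex of $K-x$ lies in $K$. So $z\in K$ in general, and Lemma~\ref{count} gives $\df(z)=\chi(z)=1$.
\end{proof}

\begin{lemma}\label{odd}
Suppose that $h(x)=2t+1\ge7$.

(a) Every light vertex adjacent to at least four heavy neighbors of $x$ lies in $K$.

(b) If $b$ edges join $K-x$ to light vertices outside $K$, then $b+\sum_{v\in K}\df(v)\le\Delta-2t$.
\end{lemma}

\begin{proof}
By Lemma~\ref{count}, no optimal coloring has two edges from $K-x$ to free vertices.

(a) Suppose that such a vertex $z$ misses a color of $A$ in some $L$-coloring. Only one heavy neighbor of $x$ is outside the pairs, so $z$ has neighbors in two different pairs. By Lemma~\ref{pairs}, we can make both of them leaves, a contradiction.

(b) Let $U$ be the set of light vertices outside $K$ with a neighbor in $K-x$. Each of them is free in some $L$-coloring, so $b=|U|$. Since $|M|=2t+\sum_{v\in K}\df(v)$, it suffices to find $|U|$ colors outside $M$.

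We may assume $U\ne\emptyset$. Take an $L$-coloring $\varphi$ in which some $u\in U$ misses $\alpha_1\in A$. Let $e$ join $u$ to $K-x$, let $\delta\notin M$ be its color, and fix $\alpha\in A-\alpha_1$. Let $w\in U-u$ miss $\gamma$. Then $\gamma\notin M$, as $w$ is not free. Also $\gamma\ne\delta$, as otherwise $u$ and $w$ are both free in $\varphi_e$. Finally, the $(\alpha,\gamma)$-path at $w$ ends at $x$, as otherwise a switch makes $w$ free and leaves $u$ free. Thus the vertices of $U-u$ miss distinct colors outside $M\cup\{\delta\}$.
\end{proof}

We now turn to arbitrary graphs. Let $\rho(G)$ be the least size of a set $F$ of edges, each with two heavy ends, such that $G-F$ is colorable. By Vizing's theorem, $\rho(G)=0$ if $G$ has no heavy vertex. We use two operations. The \emph{cost} of an operation bounds the amount by which it decreases $\rho$.

\textbf{(i)} Delete an edge with two heavy ends. The cost is $1$.

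\textbf{(ii)} Delete a heavy vertex $x$. Fix a set $F_0$ that attains $\rho(G-x)$, and apply the preceding lemmas to $G-F_0$ and $x$. The red edges have heavy ends, so $\rho(G)\le\rho(G-x)+t$. The cost is $t$, and $t\le h(x)/2$.

In (ii), every edge of $F_0$ joins two heavy vertices of $G-x$. Hence no edge of $F_0$ meets $N[x]$ or a light vertex of $G$. So $h(x)$ is the same in $G$ and in $G-F_0$, and the light vertices of $G$ keep their degrees and neighbors. We apply Lemmas~\ref{even} and~\ref{odd} to them without further comment.

Consider a sequence of operations of total cost at most $p$, during which exactly $n$ vertices are deleted or cease to be heavy. We call it a \emph{step} of \emph{size} $n$ and \emph{gain} $g=n-2p$. A step is \emph{good} if one of the following holds:
\[
g=1,\ n\le3;\qquad g=2,\ n\le\tfrac23(\Delta+3);\qquad g=3,\ n\le\Delta+3;\qquad g=4,\ n\le\Delta+4.
\]
The \emph{surplus} of a step is $\Delta n-2(\Delta+3)p=(\Delta+3)g-3n$. Every good step has nonnegative surplus. If $\Delta$ is odd, then $\Delta\ge9$, and every good step of odd size has surplus at least $3$.

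For a vertex set $S$, let $\sigma(S)=\Delta|S|-2|E(G[S])|$. We call $S$ a \emph{dense set} if $\sigma(S)\le\Delta-4$ and either
\begin{itemize}
\item $\Delta$ is even and $|S|=\Delta+1$; or
\item $\Delta$ is odd, $|S|=\Delta+2$, and $G[S]$ has minimum degree at least $\Delta-1$ and two nonadjacent vertices of degree $\Delta$.
\end{itemize}
A dense set of a subgraph of $G$ is a dense set of $G$. We also use the following \emph{parity rule}. If a color is missed by exactly one vertex of $S$, then the number of edges of that color leaving $S$ has the parity of $|S|-1$.

\begin{lemma}\label{reduce}
Suppose that $G$ has a heavy vertex, no dense set, and no component $K_{\Delta+1}$. Then $G$ has a good step, or else $\Delta$ is odd, $G$ has a $\Delta$-regular component, and $G$ has a step of size $\Delta+4$ and gain $3$.
\end{lemma}

\begin{proof}
Suppose that $G$ has no good step. Deleting a heavy vertex $x$ with $h(x)\le3$ would be a good step, so every heavy vertex has at least four heavy neighbors. We distinguish three cases.

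\medskip
\textbf{Case 1:} Some heavy vertex $x$ has an even number $h$ of heavy neighbors.

Deleting $x$ costs exactly $h/2$, since otherwise we have a step of size $h+1$ and gain $3$. Let $H$ be the set of heavy neighbors of $x$. Let $Q$ be the set of light vertices that can be reached from $H$ by paths whose other vertices are light. By Lemma~\ref{even}, $Q\subseteq K\cap N(x)$, and every vertex of $Q$ has degree $\Delta-1$.

Let $Y$ be the set of heavy vertices outside $N[x]$ with a neighbor in $H\cup Q$. Suppose that $u\in Y$ has a heavy neighbor $u'\notin H$. Delete $uu'$ and then $x$. By Lemma~\ref{even}, applied to $u$, the second operation costs at most $h/2-1$. This step has size $h+3$ and gain $3$, a contradiction.

Thus all heavy neighbors of vertices of $Y$ lie in $H$. After $x$ is deleted, the vertices of $Y$ can be deleted at no cost. Two of them would give a step of size $h+3$ and gain $3$, so $|Y|\le1$. Moreover, if $Y\ne\emptyset$, then $h\ge6$, since otherwise we have a step of size $6$ and gain $2$.

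Let $S=\{x\}\cup H\cup Q\cup Y$. Every edge leaving $S$ is incident with $x$ or with $Y$. Let $b$ and $b'$ be the respective numbers of these edges. Then $|Q|=\Delta-h-b$ and $|S|=\Delta+1-b+|Y|$. The vertices of $H$ have all their neighbors in $S$, so $b\le|Y|\le1$. Also $b'\le\Delta-4$.

Consider the optimal coloring associated with the deletion of $x$. No edge of $F_0$ meets $S$, and the non-full vertices of $S$ are $x$, the leaves, and the vertices of $Q$. They lie in $K$ and miss $h+|Q|=\Delta-b$ distinct colors. Since $b+b'<\Delta-b$, the parity rule shows that $|S|$ is odd. Hence each of these colors appears on an even number of edges leaving $S$.

If $b=0$, then $b'=0$, since the edges at a vertex have distinct colors. In this case $\sigma(S)=|Q|\le\Delta-4$. If $b=1$, then $b'\le2$ for the same reason, and $\sigma(S)=|Q|+1+b'\le\Delta-h+2\le\Delta-4$. Finally, $|S|=\Delta+2$ only if $b=0$ and $|Y|=1$, and then $x$ and the vertex of $Y$ are nonadjacent vertices of degree $\Delta$ in $G[S]$. In every case $S$ is a dense set, a contradiction.

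\medskip
We may now assume that $h(v)$ is odd for every heavy vertex $v$. Let $C$ be a component of the subgraph induced by the heavy vertices.

\medskip
\textbf{Case 2:} $C$ is not complete.

Choose $x\in C$ with $h=h(x)\ge5$ minimum, and let $H$ be its set of heavy neighbors. There is an edge $yz$ with $y\in H$ and $z\in C\setminus N[x]$. After $yz$ is deleted, $x$ has $h-1$ heavy neighbors. If $z$ has a second neighbor in $H$, then by Lemma~\ref{even} deleting $x$ now costs at most $(h-3)/2$. This gives a step of size $h+2$ and gain $3$. So no vertex of $C\setminus N[x]$ has two neighbors in $H$.

We choose a vertex $u\in C\setminus N[x]$ with $u\ne z$ as follows. If some vertex of $H-y$ has a neighbor in $C\setminus N[x]$, let $u$ be that neighbor. Otherwise, the minimality of $h$ implies that $H\cup\{x\}$ is a clique. Then $h(y)\ge h+2$ by parity, and we let $u\neq z$ be a neighbor of $y$ in $C\setminus N[x]$.

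Let $u'\notin H\cup\{z\}$ be a heavy neighbor of $u$. Delete $yz$ and $uu'$. Now $u$ is light, is not adjacent to $x$, and is reached from $H-y$ either directly or through the light vertex $y$. By Lemma~\ref{even}, deleting $x$ costs at most $(h-3)/2$. We obtain a step of size $h+4$ and gain $3$. Since it is not good, $h=\Delta$. Thus $\Delta$ is odd and $C$ is a $\Delta$-regular component of $G$, as required.

\medskip
\textbf{Case 3:} $C$ is complete.

The order $s$ of $C$ is even. Deleting a vertex of $C$ is a step of size $s$ and gain $2$, so $s>\frac23(\Delta+3)$. Each vertex of $C$ has $q=\Delta+1-s$ light neighbors, and $q\ge1$ because $C\neq K_{\Delta+1}$. It follows that
\[
s\ge2q+6\qquad\text{and}\qquad\Delta\ge3q+5.
\]

To \emph{lower} a heavy vertex outside $C$ is to delete an edge joining it to another heavy vertex. Any two heavy vertices outside $C$ can be lowered by two operations without deleting an edge between them. Lower at most two vertices, and then delete any $x\in C$. If the last operation costs at most $s/2-2$, then we have a step of size at most $\Delta+4$ and gain $4$. So it always costs $t=s/2-1\ge3$, and Lemma~\ref{odd} applies. In its notation,
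\begin{equation}\label{budget}
b+\sum_{v\in K}\df(v)\le q+1.
\end{equation}
Let $W$ be the set of light vertices that lie in $K$ or have a neighbor in $K-x$. Every vertex of $W$ contributes at least $1$ to the left side of~\eqref{budget}, so $|W|\le q+1$.

\begin{claim}\label{gap}
A light vertex has at most $3$ or at least $s-2$ neighbors in $C$.
\end{claim}

\begin{proof}
Suppose that a light vertex $z$ has between $4$ and $s-3$ neighbors in $C$. Choose $x\in C$ not adjacent to $z$. By Lemma~\ref{odd}(a), $z\in K$ whichever vertices we lower. If $z$ has two heavy neighbors outside $C$, lower both. Then $W$ contains them and the $q$ light neighbors of a leaf, a contradiction. Otherwise, we lower at most one vertex so that all neighbors of $z$ outside $C$ are light. There are at least $\Delta-\df(z)-(s-3)=q+2-\df(z)$ of them. Together with $z$, they contribute at least $q+2$ to~\eqref{budget}, a contradiction.
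\end{proof}

Let $Q$ be the set of light vertices of $G$ with at least $s-2$ neighbors in $C$. By Lemma~\ref{odd}(a), we always have $Q\subseteq K$.

\begin{claim}
$|Q|=q$.
\end{claim}

\begin{proof}
Since $|Q|(s-2)\le sq$ and $2q<s-2$, we have $|Q|\le q$. Suppose that $k=q-|Q|\ge1$. For each $y\in C$, choose a set $N_y$ of $k$ light neighbors of $y$ outside $Q$. By Claim~\ref{gap}, no vertex belongs to four of these sets. Delete $x\in C$ without lowering any vertex, and fix the $t$ pairs. Since $|W|\le q+1$, the union of the sets $N_y$ over any transversal of the pairs has at most $k+1$ elements.

Suppose that $t\ge4$. No four of the sets are equal, so there are $y_1$ and $y_2$ in the first and second pairs with $N_{y_1}\ne N_{y_2}$. Then $W_0=N_{y_1}\cup N_{y_2}$ has $k+1$ elements and contains $N_y$ for every $y$ in the third and fourth pairs. In the same way, $W_0=N_{y_3}\cup N_{y_4}$ for some $y_3$ and $y_4$ in the third and fourth pairs. Hence $W_0$ also contains $N_y$ for every $y$ in the first two pairs. This gives $8k\le3(k+1)$, a contradiction.

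Suppose that $t=3$. Then $s=8$, $q=k=1$, and each vertex of $C$ has exactly one light neighbor. Choose $x$ so that its light neighbor has as many neighbors in $C$ as possible. Any two pairs together have at least two light neighbors. The three pairs have at least three, since otherwise three light vertices would each have three neighbors in $C$, although $s=8$. By Hall's theorem, some transversal has three distinct light neighbors, a contradiction.
\end{proof}

Let $S=C\cup Q$, so $|S|=\Delta+1$.

\begin{claim}\label{few}
$G[S]$ has at most $q+1$ nonadjacent pairs.
\end{claim}

\begin{proof}
Let $j$ be the number of edges from $Q$ to $V(G)\setminus S$. The number of nonadjacent pairs is at most $j+\sum_{z\in Q}\df(z)$. If $j\le1$, we lower the outer end of the edge, if there is one and it is heavy, and apply~\eqref{budget}.

Suppose that $j\ge2$. We obtain a contradiction by finding a contribution of $2$ to~\eqref{budget} from outside $Q$. If $Q$ has two neighbors outside $S$, we lower those of the two that are heavy. So assume that all $j$ edges end at one vertex $u$. If $\df(u)\ge2$, then $u$ contributes at least $2$, whether or not it lies in $K$. Otherwise $d(u)\ge\Delta-1>q+3$, so by Claim~\ref{gap} the vertex $u$ has a neighbor $u'\notin S$. Lower those of $u,u'$ that are heavy, keeping the edge $uu'$. If $u\notin K$, then it contributes $j\ge2$. If $u\in K$, then both $u$ and $u'$ contribute.
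\end{proof}

By Claim~\ref{few}, $\sigma(S)\le2q+2\le\Delta-4$. In particular, at most $\Delta-4$ edges leave $S$. Delete a vertex $x\in C$ without lowering any vertex, and consider the associated optimal coloring. The non-full vertices of $S$ lie in $K$ and miss at least $2t+q=\Delta-1$ distinct colors. By the parity rule, $|S|$ is odd. Thus $S$ is a dense set, a contradiction.
\end{proof}

It remains to deal with the dense sets.

\begin{lemma}\label{disjoint}
Distinct dense sets are disjoint.
\end{lemma}

\begin{proof}
Suppose that distinct dense sets $S$ and $S'$ intersect. If $\Delta$ is odd, then a common vertex has at least $\Delta-1$ neighbors in each set, so $|S\cap S'|\ge2$. Hence, for either parity of $\Delta$, the sets $S\setminus S'$ and $S'\setminus S$ have between $1$ and $\Delta$ vertices. Any set $X$ of such a size satisfies $\sigma(X)\ge|X|(\Delta+1-|X|)\ge\Delta$.

For every $X$, the number $\sigma(X)$ is $\sum_{v\in X}\df(v)$ plus the number of edges leaving $X$. Therefore $\sigma(S)+\sigma(S')\ge\sigma(S\setminus S')+\sigma(S'\setminus S)\ge2\Delta$, a contradiction.
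\end{proof}

We can now finish the proof of Theorem~\ref{main}. Let $G\ne K_{\Delta+1}$ be connected with maximum degree $\Delta$. We apply operations until no heavy vertex remains. Give each vertex $v$ a budget of $d_G(v)/(2(\Delta+3))$. The budgets sum to $|E(G)|/(\Delta+3)$, so it suffices to show that they cover the total cost.

We first treat the dense sets. For a dense set $S$, let $n(S)$ be its number of heavy vertices, and let $D(S)$ be the sum of its degrees in $G$. Then $D(S)\ge\Delta|S|-(\Delta-4)$.

\medskip
\textbf{Case A:} $\Delta$ is odd.

In each dense set $S$, take nonadjacent vertices $x$ and $x'$ of degree $\Delta$ in $G[S]$. Both have neighborhood $S\setminus\{x,x'\}$. Delete $x$ and then $x'$. This affects no vertex outside $S$, leaves no heavy vertex in $S$, and costs at most $\lfloor(n(S)-2)/2\rfloor$. If $n(S)\le\Delta$, then the cost is at most $(\Delta-3)/2$ and $D(S)\ge(\Delta-3)(\Delta+3)$. Otherwise, the cost is at most $(\Delta-1)/2$ and $D(S)\ge\Delta(\Delta+2)-1\ge(\Delta-1)(\Delta+3)$. So the budget of $S$ suffices.

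\medskip
\textbf{Case B:} $\Delta$ is even.

A dense set $S$ contains at most $(\Delta-4)/2$ nonadjacent pairs. Thus $G[S]$ has minimum degree at least $6$. It also has at least five \emph{universal} vertices, meaning vertices adjacent to all the rest of $S$. A universal vertex has no neighbor outside $S$.

First, from each dense set $S$ with $n(S)\le\Delta$, delete a universal vertex $x$. This leaves no heavy vertex in $S$ and costs some $t\le(\Delta-2)/2$. If $t\le(\Delta-4)/2$, then the budget of $S$ suffices, since $D(S)\ge\Delta^2+4$. Suppose that $t=(\Delta-2)/2$. Then $n(S)\in\{\Delta-1,\Delta\}$. By Lemma~\ref{even} or Lemma~\ref{odd}(a), all light vertices of $S$ lie in $K$. Lemma~\ref{kernel} then gives $\sum_{v\in S}\df(v)\le\Delta-2t=2$. Hence $D(S)\ge(\Delta-2)(\Delta+3)$, and the budget suffices again.

Next, in each dense set $S$ with $n(S)=\Delta+1$, set aside five universal vertices. The complete graph on the other $\Delta-4$ vertices splits into $\Delta-5>(\Delta-4)/2$ perfect matchings, so one of these lies in $G$. Delete its edges, at cost $(\Delta-4)/2$. After this has been done for all such sets, no heavy vertex of a dense set has a neighbor outside that set.

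Now treat these sets $S$ one at a time. Since $G$ is connected and $G\ne K_{\Delta+1}$, the original graph has an edge $vu$ with $v\in S$ and $u\notin S$. If $u$ is still present and heavy, then it lies in no dense set. In that case, if $u$ has a heavy neighbor $u'$, we delete $uu'$ and note that $u'$ also lies in no dense set. If it has none, we delete $u$ at no cost.

At this point either $v$ has a light neighbor outside $S$, or $v$ has degree at most $\Delta-2$. Delete one of the five heavy vertices of $S$. It has four heavy neighbors, and $v$ is adjacent to them. By Lemma~\ref{even}, the cost is at most $1$. If we deleted an edge $uu'$, then the total cost for $S$ is at most $\Delta/2$, which equals the budget of $S\cup\{u,u'\}$. Otherwise it is at most $(\Delta-2)/2$, which is less than the budget of $S$.

\medskip
In both cases, every dense set of $G$ has lost a vertex, so the remaining graph has no dense set. Every remaining heavy vertex still has its whole budget. We apply Lemma~\ref{reduce} repeatedly until no heavy vertex is left. A step of size $n$ uses the budgets of its own $n$ heavy vertices, so it suffices to show that the total surplus is nonnegative.

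This is clear if all steps are good. Since $G$ is connected, no proper subgraph of $G$ has a $\Delta$-regular component. So a step that is not good can occur only as the very first step, when $G$ is $\Delta$-regular and $\Delta$ is odd. It has size $\Delta+4$ and surplus $-3$. As $|V(G)|$ is even, an odd number of heavy vertices remain after it. Hence some later step has odd size, and that step has surplus at least $3$.

Therefore $r(G)\le\rho(G)\le|E(G)|/(\Delta+3)$. \qed

\section{Concluding Remarks}

Theorem~\ref{main} and the results of~\cite{KK,R} answer Question~\ref{question} for every $\Delta\ge3$, and Theorem~\ref{main} gives the best constant for every even $\Delta\ge8$. We have not determined the best constant in two ranges.

For odd $\Delta\ge9$, the best denominator lies between $\Delta+3$ and $\Delta+3+2/(\Delta-1)$. The main obstacle in our argument is the first step in a regular graph, whose loss we recover from a later step. For $4\le\Delta\le7$, our proof does not apply. It relies on Lemmas~\ref{even} and~\ref{odd}, which need at least two and three red edges at one vertex, respectively. We expect the examples in the introduction to be extremal in both ranges, and we close with the following conjecture.

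\begin{conj}
Let $G\ne K_{\Delta+1}$ be a connected graph of maximum degree $\Delta\ge4$. Then $|E(G)|\ge(\Delta+3)\,r(G)$ if $\Delta$ is even, and $|E(G)|\ge\bigl(\Delta+3+\frac{2}{\Delta-1}\bigr)r(G)$ if $\Delta$ is odd.
\end{conj}

\end{document}
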